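\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Ann}{Ann}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Vanishing hessian and the weak Lefschetz property]{3-folds with vanishing hessian and the weak Lefschetz property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algebra $A_f$ of a Perazzo $3$-fold of degree $d\ge5$ has the weak Lefschetz property when its Hilbert function is minimum, and fails it when its Hilbert function is maximum. We extend this theorem to all hypersurfaces of $\PP^4$ with vanishing hessian that are not cones. Their equations are polynomials of some degree $\mu\ge1$ in a Perazzo form, and only the case $\mu=1$ was understood. For every $\mu$ we prove that the Hilbert function is unimodal and we find its minimum. The weak Lefschetz property always fails if $d<4\mu$. If $d\ge 4\mu$ and $d\ge5$, it holds at the minimum and fails at the maximum. In contrast with the Perazzo case, the Hilbert function does not decide the property. We also list all Hilbert functions of Perazzo $3$-folds. The positive results are proved for the analogous hypersurfaces of every dimension.
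\end{abstract}

\maketitle

\section{Introduction}

The hypersurfaces of $\PP^4$ with vanishing hessian have been known since Gordan and Noether (\cite{GN}, \cite[Theorem 7.3]{WB}). If such a hypersurface is not a cone, then in suitable coordinates its equation is
\begin{equation}\label{intro}
f=g_\mu\Delta^\mu+\dots+g_1\Delta+g_0,\qquad \Delta=p_0x_0+p_1x_1+p_2x_2,
\end{equation}
where the $p_i$ and $g_j$ are forms in two further variables $u,v$, the $p_i$ are linearly independent, $\mu\ge1$ and $g_\mu\ne0$. In degree $d$ every $\mu\le d/3$ occurs. The Perazzo $3$-folds are those with $\mu=1$. By the hessian criterion of Maeno and Watanabe \cite{MW}, the Artinian Gorenstein algebra $A_f$ of a form \eqref{intro} never has the strong Lefschetz property. The study of its weak Lefschetz property (WLP) was begun by Gondim \cite{G}, who settled the case $d=4$.

Fiorindo, Mezzetti and Mir\'o-Roig found the minimum and the maximum $h$-vector of Perazzo $3$-folds. They proved that, for $d\ge5$, the WLP holds at the minimum and fails at the maximum (\cite[Theorems 4.1 and 4.3]{FMM}). Abdallah et al.\ then showed that these $h$-vectors are unimodal, and that the WLP holds exactly when at most one entry equals $d+2$ (\cite[Theorems 3.6 and 3.11]{A}). Mir\'o-Roig and P\'erez \cite{MP} allowed more variables $x_i$. Mezzetti and Mir\'o-Roig \cite{MM} studied the extremal $h$-vectors with more variables in place of $u,v$. The theorems of \cite{FMM}, \cite{A}, \cite{MP} and \cite{MM} just quoted all concern forms of degree one in the $x_i$.

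Here we remove that hypothesis. For the forms \eqref{intro} we prove the following.
\begin{itemize}
\item The $h$-vector is always unimodal (Theorem \ref{unimodal}). For given $d$ and $\mu$ it has an explicit minimum (Proposition \ref{lower}).
\item If $d<4\mu$, the WLP always fails. If $d\ge4\mu$, it holds whenever the $h$-vector is minimum (Theorem \ref{main2}).
\item If $\mu\ge2$ and the $h$-vector is maximum for the given $d$, $\mu$ and $\deg\Delta$, the WLP fails (Theorem \ref{main1}).
\item No criterion in terms of the $h$-vector can extend that of \cite{A}. There are two irreducible $3$-folds of degree $15$ with vanishing hessian and the same $h$-vector, of which exactly one has the WLP (Theorem \ref{pair}).
\end{itemize}
In place of the $h$-vector we use the least degree $t$ in which some form in $u,v$ is not a derivative of $f$. The WLP fails if $t\ge\lfloor d/2\rfloor+2$, and holds if $t\le\lfloor d/2\rfloor+2-\mu$ (Theorem \ref{criterion}). This is a characterization for $\mu=1$. For $\mu\geq 2$ there remain $\mu-1$ values of $t$, which we settle only in part.

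The article is arranged as follows. Section \ref{prelim} collects the general facts that we need. Section \ref{hvector} is about $h$-vectors and Section \ref{wlp} is about the WLP. In both we allow any number $n+1\ge3$ of variables $x_i$. In Section \ref{classification} we return to $\mu=1$ and replace the bounds of \cite{FMM} and \cite{MP} by the complete list of $h$-vectors. Section \ref{final} states what remains open.

\section{Lefschetz properties and Artinian Gorenstein algebras}\label{prelim}

The field $K$ is algebraically closed of characteristic zero, and $n\ge2$. The ring $S=K[y_0,\dots,y_n,U,V]$ acts on $R=K[x_0,\dots,x_n,u,v]$ by differentiation. We put $B=K[u,v]$ and $Q=K[U,V]$.

For $0\ne f\in R_d$, let $A_f=S/\Ann_S(f)$ and let $\cD_f=\{\varphi(f)\mid\varphi\in S\}$ be the space of derivatives of $f$. The map $\varphi\mapsto\varphi(f)$ identifies $[A_f]_i$ with $[\cD_f]_{d-i}$. The $h$-vector $h(f)$ has entries $h_i=\dim[A_f]_i$. The entry $h_i$ is the rank of the pairing $S_i\times S_{d-i}\to K$, $(\varphi,\psi)\mapsto\varphi\psi(f)$, so $h_i=h_{d-i}$. We compare $h$-vectors termwise. Throughout,
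\[
k=\lfloor d/2\rfloor+1 .
\]

\subsection{Lefschetz properties}

\begin{definition}
A linear form $L$ is a \emph{Lefschetz element} of a graded Artinian algebra $A$ if all the maps $\times L:[A]_i\to[A]_{i+1}$ have maximal rank. If such an $L$ exists, $A$ has the \emph{weak Lefschetz property}.
\end{definition}

\begin{lemma}\label{middle}
For $L\in S_1$ the following are equivalent:
\begin{enumerate}
\item $L$ is a Lefschetz element of $A_f$;
\item $\times L:[A_f]_{d-k}\to[A_f]_{d-k+1}$ is injective;
\item $L$ annihilates no nonzero element of $[\cD_f]_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The equivalence of (1) and (2) is the usual reduction to the middle degree for Gorenstein algebras (see \cite[Proposition 2.1]{MMN}). Condition (3) restates (2).
\end{proof}

\begin{lemma}\label{semi}
Consider a family of nonzero forms of degree $d$ parametrized by an irreducible variety. The general member has the maximum $h$-vector of the family. If some member with this $h$-vector has the WLP, then so does the general member.
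\end{lemma}
\begin{proof}
Both $h_i$ and the rank of $\times L:[A_f]_i\to[A_f]_{i+1}$ are ranks of matrices depending linearly on $f$. For the latter, use the pairing $(\varphi,\psi)\mapsto L\varphi\psi(f)$ on $S_i\times S_{d-i-1}$. Hence they are lower semicontinuous.
\end{proof}

\subsection{Spaces of binary forms}
The next lemma is the standard description of level algebras of codimension two (see \cite[Section 3]{CG}).

\begin{lemma}\label{HB}
Let $W\subset B_\delta$ have dimension $r\ge1$. Then $I=\Ann_Q(W)$ has a minimal free resolution
\[
0\to Q(-\delta-2)^r\to\bigoplus_{j=0}^rQ(-\delta-2+\gamma_j)\to I\to0,
\]
with $\gamma_0\ge\dots\ge\gamma_r\ge1$ and $\sum\gamma_j=\delta+2$. Every such sequence $\gamma$ occurs. The degrees of any two members of a minimal system of generators of $I$ add up to at least $\delta+r+1$.
\end{lemma}
\begin{proof}
The socle of $Q/I$ has dimension $r$ and lies in degree $\delta$. This gives the left term. Since $Q/I$ is Artinian, the shifts in the two free modules have the same sum, and so $\sum\gamma_j=\delta+2$. To realize $\gamma$, let $W$ be spanned by the monomials in which $v$ has exponent $\gamma_0+\dots+\gamma_j-1$, for $0\le j<r$. The last assertion follows from $\gamma_0+\gamma_1\le\delta+2-(r-1)$.
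\end{proof}

\section{Gordan--Noether hypersurfaces and the $h$-vector of the associated Gorenstein algebra}\label{hvector}

In this section we find the minimum $h$-vector and prove unimodality. Hypersurfaces are not assumed to be reduced or irreducible.

\begin{definition}
Let $\mu\ge1$, $e\ge n$ and $d\ge\mu(e+1)$. We denote by $\cG(d,\mu,e)$ the family of forms
\[
f=\sum_{j=0}^\mu g_j\Delta^j,\qquad\Delta=p_0x_0+\dots+p_nx_n,
\]
where $p_0,\dots,p_n\in B_e$ are linearly independent, $g_j\in B_{d-j(e+1)}$ and $g_\mu\ne0$. We call $V(f)\subset\PP^{n+2}$ a \emph{Gordan--Noether hypersurface}, and $F=g_\mu\Delta^\mu$ the \emph{leading form} of $f$.
\end{definition}

These forms have vanishing hessian; see \cite{CRS} for the more general constructions of Gordan--Noether and Permutti. For $n=2$ they are the forms \eqref{intro}. The family $\cG(d,\mu,e)$ is irreducible, so it has a maximum $h$-vector. We use the notation
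\[
\delta=d-\mu,\qquad N=\deg g_\mu=\delta-\mu e,\qquad P=\langle p_0,\dots,p_n\rangle,\qquad r_a=\dim P^a,
\]
where $P^a\subset B_{ae}$ is spanned by the products of $a$ elements of $P$. The elements of $P$ have $n+1$ distinct vanishing orders at any point of $\PP^1$. Adding these orders gives the first inequality in
\begin{equation}\label{ra}
na+1\le r_a\le ae+1 .
\end{equation}

Let $H\subset B_m$ and $H'\subset B_{\delta-m}$ be subspaces, and let $b+b'\le\delta$. We denote by $\rho_{H,H'}(b,b')$ the rank of the pairing
\[
(H\otimes Q_b)\times(H'\otimes Q_{b'})\to K,\qquad(p\otimes q,\;p'\otimes q')\mapsto U^{\delta-b-b'}qq'(pp').
\]
It is zero if $b$ or $b'$ is negative. We write $\rho_a$ for $\rho_{H,H'}$ when $H=P^a$ and $H'=g_\mu P^{\mu-a}$.

The algebra $A_F$ is bigraded by the degrees in the $y_i$ and in $U,V$, with socle in bidegree $(\mu,\delta)$. For a multi-index $\nu$ with $|\nu|=\mu$ we have $y^\nu(F)=y^\nu(f)=\mu!\,g_\mu p^\nu$. By duality, $\rho_a(b,b')$ is therefore the rank of
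\begin{equation}\label{mult}
\times U^{\delta-b-b'}:[A_F]_{a,b}\longrightarrow[A_F]_{a,\delta-b'} .
\end{equation}
In particular,
\begin{equation}\label{hF}
\dim[A_F]_{a,b}=\rho_a(b,\delta-b),\qquad h_i(F)=\sum_{a=0}^\mu\rho_a(i-a,\delta-i+a).
\end{equation}

We compute these ranks using the classical total positivity of moment matrices. For another use of total positivity in the study of Lefschetz properties, see \cite{MMS}.

\begin{lemma}\label{rank}
Let $r=\dim H$ and $r'=\dim H'$, and let $b,b'\ge0$.
\begin{enumerate}
\item Suppose that $H$ and $H'$ are spanned by monomials, and let $E$ and $E'$ be the sets of exponents of $v$ in them. Then
\[
\rho_{H,H'}(b,b')=\sum_{w\in\mathbb Z}\min\bigl\{\#(E\cap[-w,b-w]),\ \#(E'\cap[w,w+b'])\bigr\}.
\]
\item If moreover $E=\{0,\dots,r-1\}$ and $E'=\{0,\dots,r'-1\}$, then
\[
\rho_{H,H'}(b,b')=\min\{b+1,r'\}\cdot\min\{b'+1,r\}.
\]
\item If $b+b'=\delta$, the product in (2) is a lower bound for $\rho_{H,H'}(b,b')$ for arbitrary $H,H'$.
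\end{enumerate}
\end{lemma}
\begin{proof}
(1) Pair $u^{m-i}v^i\otimes U^{b-c}V^c$ with $u^{\delta-m-j}v^j\otimes U^{b'-c'}V^{c'}$. The result is zero unless $c-i=j-c'$, and in that case it is
\[
(i+j)!\,(\delta-i-j)!=(\delta+1)!\int_0^\infty z^{i+j}(1+z)^{-\delta-2}\,dz .
\]
So the matrix splits into blocks indexed by $w=c-i=j-c'$. The block $w$ has rows $i\in E\cap[-w,b-w]$ and columns $j\in E'\cap[w,w+b']$. It suffices to show that all its minors, which are integers, are nonzero.

By Andr\'eief's integral form of the Cauchy--Binet formula, the minor with rows $i_1,\dots,i_s$ and columns $j_1,\dots,j_s$ is a positive multiple of
\[
\int_{0<z_1<\dots<z_s}\det(z_\alpha^{i_\beta})\det(z_\alpha^{j_\beta})\prod_\alpha(1+z_\alpha)^{-\delta-2}\,dz .
\]
A nonzero real polynomial with at most $s$ terms has fewer than $s$ positive roots. Hence neither determinant vanishes on this connected region, and the integral is nonzero.

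(2) Label the rows of the block $w$ by $c=w+i$. The row labels and the column labels then form two intervals, both starting at $\max\{0,w\}$. The shorter one consists of the integers $c$ with
\[
0\le c\le\min\{b,r'-1\},\qquad 0\le c-w\le\min\{b',r-1\}.
\]
Summing over $w$ gives the formula.

(3) For $b+b'=\delta$ the rank does not depend on the coordinates $u,v$. Choose them so that the Wronskians of $H$ and $H'$ do not vanish at $v=0$. Then $H$ and $H'$ have bases with vanishing orders $0,\dots,r-1$ and $0,\dots,r'-1$ at that point. Substitute $\tau v$ for $v$ and let $\tau\to0$. The two spaces tend to those of (2), and the rank cannot increase in the limit.
\end{proof}

\begin{proposition}\label{lower}
The minimum $h$-vector of $\cG(d,\mu,e)$ exists and does not depend on $e$. It is given by
\[
h_i^{\min}=\sum_{a=\max\{0,i-\delta\}}^{\min\{i,\mu\}}\bigl(\min\{i-a,\,n(\mu-a)\}+1\bigr)\bigl(\min\{\delta-i+a,\,na\}+1\bigr),
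\]
and it is attained by
\[
f_{\min}=u^{d-(n+1)\mu}(x_0u^n+x_1u^{n-1}v+\dots+x_nv^n)^\mu .
\]
\end{proposition}
\begin{proof}
Taking $p_i=u^{e-i}v^i$ and $g_\mu=u^N$ shows that $f_{\min}\in\cG(d,\mu,e)$. Its $h$-vector is $h^{\min}$ by \eqref{hF} and Lemma \ref{rank}(2).

Now let $f\in\cG(d,\mu,e)$. Choose $u,v$ so that neither $g_\mu$ nor the Wronskian of $P$ vanishes at $v=0$. After a linear change of the $x_i$, we may assume $p_i\equiv u^{e-i}v^i \pmod{v^{i+1}}$. The two families
\begin{equation}\label{families}
\tau^\mu f(\tau^{-1}x_0,\dots,\tau^{-1}x_n,u,v),\qquad F(x_0,\tau^{-1}x_1,\dots,\tau^{-n}x_n,u,\tau v)
\end{equation}
are polynomial in $\tau$. For $\tau\ne0$ their members are projectively equivalent to $f$ and to $F$, respectively. For $\tau=0$ they are $F$ and a nonzero multiple of $f_{\min}$. Lemma \ref{semi} gives $h(f)\ge h(F)\ge h(f_{\min})$.
\end{proof}

\begin{example}
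Let $n=2$. For $\mu=1$ we get the vector $(1,5,6,\dots,6,5,1)$ of \cite{FMM}. For $\mu=2$ and $d\ge8$ we get $(1,5,14,18,19,\dots,19,18,14,5,1)$. For any $n$ we have $h_1^{\min}=n+3$, so no Gordan--Noether hypersurface is a cone.
\end{example}

\begin{theorem}\label{unimodal}
The $h$-vector of every $f\in\cG(d,\mu,e)$ is unimodal. More precisely:
\begin{enumerate}
\item $h_i=\sum_{a=0}^i(i-a+1)r_a$ for $0\le i\le\mu$;
\item $h_{i-1}+h_{i+1}\le2h_i$ for $\mu\le i\le d-\mu$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) If $\varphi(y_0,\dots,y_n)$ is a form, then $\varphi(f)$ is a multiple of $\varphi(p_0,\dots,p_n)$. So the homogeneous relations among the $p_i$ annihilate $f$, and $h_i$ is at most the stated sum.

Conversely, let $a+b=i\le\mu$. By \eqref{ra} we have $b+1\le r_{\mu-a}$ and
\[
\delta-b+1\ge\mu e-(\mu-a)+1\ge ae+1\ge r_a .
\]
Lemma \ref{rank}(3) gives $\rho_a(b,\delta-b)\ge(b+1)r_a$. We conclude by \eqref{hF} and $h(f)\ge h(F)$.

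(2) Consider the Koszul complex of $U,V$:
\[
[A_f]_{i-1}\longrightarrow[A_f]_i^{\oplus2}\longrightarrow[A_f]_{i+1}.
\]
The ideal $(y_0,\dots,y_n)^{\mu+1}$ annihilates $f$, so the second map is surjective for $i\ge\mu$. By duality the first map is injective for $d-i\ge\mu$. The inequality follows.

By (1), $h_i$ increases for $i\le\mu$. By (2), it is concave on $[\mu-1,d-\mu+1]$. Being symmetric, it does not decrease before the middle.
\end{proof}

\section{Gordan--Noether hypersurfaces and the WLP}\label{wlp}

We first relate the WLP to the binary forms among the derivatives of $f$. We then treat the extremal $h$-vectors.

\begin{definition}
For $f\in\cG(d,\mu,e)$, let $t(f)$ be the least $j$ such that $B_j\not\subset\cD_f$.
\end{definition}

The space $B\cap\cD_f$ is closed under differentiation. Hence $t(f)\le k$ if and only if some nonzero $q\in Q_k$ annihilates $B\cap\cD_f$.

\begin{theorem}\label{criterion}
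Let $f\in\cG(d,\mu,e)$.
\begin{enumerate}
\item If $t(f)>k$, then $A_f$ fails the WLP.
\item If $t(f)\le k-\mu+1$, then $A_f$ has the WLP.
\item Suppose that $e=n$, and that $B\cap\cD_f$ is annihilated by a nonzero $q\in Q_k$ whose roots all have multiplicity at most $k-\mu+1$. Then $A_f$ has the WLP.
\end{enumerate}
In (2) and (3), a general $L\in Q_1$ is a Lefschetz element.
\end{theorem}
\begin{proof}
(1) Every $L\in S_1$ annihilates some nonzero $l\in B_1$, and hence also $l^k\in\cD_f$. Apply Lemma \ref{middle}.

For (2) and (3), let $L\in Q_1$ be general, and let $l=\sigma u+v$ be annihilated by $L$. Suppose that $L(\Phi)=0$ for some $0\ne\Phi=\varphi(f)\in[\cD_f]_k$. Let $a\le\mu$ be the degree of $\Phi$ in the $x_i$. The part of $\Phi$ of degree $a$ in the $x_i$ is annihilated by $L$, so it equals
\[
c(x_0,\dots,x_n)\,l^{k-a}
\]
for a nonzero form $c$ of degree $a$.

We claim that $a\le\mu-1$. Suppose that $a=\mu$. Let $I=\Ann_Q(g_\mu P^\mu)$, and let $\varphi_0\in Q_{d-k}$ be obtained from $\varphi$ by setting all $y_i=0$. Then $\varphi_0(F)=c\,l^{k-\mu}$, so $\varphi_0\notin I$ and $L\varphi_0\in I$. The degree of $L\varphi_0$ is at most $(d+1)/2$. By Lemma \ref{HB} and \eqref{ra}, the degrees of two minimal generators of $I$ add up to at least
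\[
\delta+r_\mu+1\ge d+(n-1)\mu+2>d+1 .
\]
Hence $I$ has only one generator $q_0$ of degree at most $(d+1)/2$, and $q_0$ divides $L\varphi_0$. Since $L$ is general, $q_0$ divides $\varphi_0$. This contradiction proves the claim.

(2) Applying a suitable monomial of degree $a$ in the $y_i$ to $\Phi$, we get $l^{k-a}\in\cD_f$. Put $t=t(f)$. Since $k-a\ge t$, also $l^t\in\cD_f$. This holds for general $l$, and these powers span $B_t$. This contradicts the definition of $t$.

(3) For general $l$ we have $q(l^k)\ne0$, so $a\ge1$. We may assume that $p_i=u^{n-i}v^i$, and that the same $a$ occurs for infinitely many $\sigma$. For $0\le m\le n$ and $0\le i\le n-m$, consider the derivations
\[
\theta_{i,m}=\sum_{j=0}^m(-1)^j\binom mj u^jv^{m-j}y_{i+j}.
\]
We have $\theta_{i,0}=y_i$. For $m\ge1$ we have $\theta_{i,m}(\Delta)=0$, hence $\theta_{i,m}(f)=0$, and
\[
[U,\theta_{i,m}]=-m\,\theta_{i+1,m-1},\qquad[V,\theta_{i,m}]=m\,\theta_{i,m-1},\qquad[y_j,\theta_{i,m}]=0 .
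\]
Induction on the order of a derivative shows that every $\theta_{i,m}$ preserves $\cD_f$.

Substitute $y_i=\xi^{n-i}\eta^i$, so that $\theta_{i,m}$ becomes $\xi^{n-m-i}\eta^i(v\xi-u\eta)^m$. The relations among the $p_i$ annihilate $c$, so $c$ defines a nonzero linear functional on $K[\xi,\eta]_{na}$. Put
\[
C=c\bigl((v\xi-u\eta)^{na}\bigr)\in B_{na}\setminus\{0\}.
\]
Applying products of $a$ of the $\theta_{i,m}$ to $\Phi$, we find that $l^{k-a}C'\in\cD_f$ for every derivative $C'$ of $C$. Thus $q(l^{k-a}C')=0$.

Let $\partial_l=\sigma\,\partial/\partial U+\partial/\partial V$, which is adjoint to multiplication by $l$. Consider the polars $q^{(j)}=\partial_l^{k-j}q\in Q_j$. For $C'$ of degree $a$ we get $q^{(a)}(C')=0$, so $q^{(a)}$ annihilates $C$. For $C'$ of degree $a+1$ we get
\[
0=(Vq)(l^{k-a}C')=\bigl(Vq^{(a)}+(k-a)q^{(a+1)}\bigr)(C'),
\]
so $q^{(a+1)}$ annihilates $C$ too. The ideal of two coprime binary forms of degrees $a$ and $a+1$ contains all forms of degree at least $2a$. Since $\deg C\ge2a$, the two polars have a common zero.

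This happens for infinitely many $\sigma$, so their resultant vanishes identically. Regard $\sigma$ as a variable. Let $z\ne0$ be a common zero over the algebraic closure of $K(\sigma)$, and extend $d/d\sigma$ to this field. Identify $l$ with the vector $(\sigma,1)$. The vectors $z,l$ are independent, because $q$ does not vanish at $l$. Write
\[
\dot z=\alpha z+\beta l,\qquad \dot l=\gamma z+\epsilon l .
\]
Here $\gamma\ne0$, since $\dot l=(1,0)$. Let $m_j$ be the value of the full polarization of $q$ on $j$ copies of $z$ and $k-j$ copies of $l$. Then $m_a=m_{a+1}=0$, and
\[
\dot m_j=j(\alpha m_j+\beta m_{j-1})+(k-j)(\gamma m_{j+1}+\epsilon m_j).
\]
By induction, $m_j=0$ for $a\le j\le k$. So $z$ is a root of $q$ of multiplicity at least $k-a+1\ge k-\mu+2$, against the hypothesis.
\end{proof}

\begin{theorem}\label{main1}
Let $\mu\ge2$. If $f$ has the maximum $h$-vector of $\cG(d,\mu,e)$, then $A_f$ fails the WLP.
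\end{theorem}
\begin{proof}
By Lemma \ref{semi}, it is enough to prove that the general member fails the WLP. By Theorem \ref{criterion}(1), it is enough to show that the derivatives of order $\delta-k$ of the space $g_\mu P^\mu\subset\cD_f$ span $B_k$. This is an open condition, so one example suffices.

Let the $p_i$ be distinct monomials, among them $u^e$, $u^{e-1}v$ and $v^e$. Let $g_\mu=u^{\lceil N/2\rceil}v^{\lfloor N/2\rfloor}$. The set $E'\subset[0,\delta]$ of exponents of $v$ in $g_\mu P^\mu$ contains
\[
\lfloor N/2\rfloor+\{0,\,1,\,e,\,e+1,\,\dots,\,(\mu-1)e,\,(\mu-1)e+1,\,\mu e\}.
\]
So a run of consecutive integers in $[0,\delta]\setminus E'$ has at most $\max\{\lceil N/2\rceil,e-2\}$ elements. On the other hand,
\[
\delta-k+1\ge\frac d2-\mu=\frac{N+\mu(e-1)}2\ge\frac N2+e-1>\max\{\lceil N/2\rceil,e-2\}.
\]
Hence, for $0\le j\le k$, the interval $[j,j+\delta-k]$ contains some $m\in E'$. Then $u^{k-j}v^j$ is a derivative of $u^{\delta-m}v^m$, as required.
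\end{proof}

\begin{theorem}\label{main2}
Let $f\in\cG(d,\mu,e)$.
\begin{enumerate}
\item If $d<2n\mu$, then $A_f$ fails the WLP.
\item If $d\ge2n\mu$ and $h(f)=h^{\min}$, then $A_f$ has the WLP.
\end{enumerate}
In particular, $\cG(d,\mu,e)$ has a member with the WLP if and only if $d\ge2n\mu$.
\end{theorem}
\begin{proof}
(1) Here $k\le n\mu\le\delta$. The operators of bidegree $(\mu,\delta-k)$ act on $f$ as they act on $F$. They produce a subspace of $B_k\cap\cD_f$ of dimension $\rho_\mu(\delta-k,k)$. By Lemma \ref{rank}(3) and \eqref{ra}, this dimension is at least $\min\{k+1,r_\mu\}=k+1$. So $t(f)>k$, and Theorem \ref{criterion}(1) applies.

(2) We begin with $f_{\min}$. If $a+b=d-k$ and $0\le a\le\mu$, then
\[
\delta-b-1=\lfloor d/2\rfloor-\mu+a\ge(n-1)\mu+a\ge na .
\]
By Lemma \ref{rank}(2), $\rho_a(b,\delta-b-1)=\rho_a(b,\delta-b)$. In view of \eqref{mult} and \eqref{hF}, multiplication by $U$ is injective on $[A_{f_{\min}}]_{d-k}$. So $A_{f_{\min}}$ has the WLP.

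If $h(f)=h^{\min}$, then also $h(F)=h^{\min}$, and the $h$-vector is constant in both families \eqref{families}. Lemma \ref{semi} carries the WLP from $f_{\min}$ to $F$, and then from $F$ to $f$.
\end{proof}

\begin{corollary}
Let $\mathcal H_d$ be the locus of hypersurfaces of degree $d\ge5$ in $\PP^4$ that have vanishing hessian and are not cones. Every member of $\mathcal H_d$ has unimodal $h$-vector. The general member of each irreducible component of $\mathcal H_d$ fails the WLP. For $d\le7$, every member with the WLP is a Perazzo $3$-fold.
\end{corollary}
\begin{proof}
By the Gordan--Noether theorem, $\mathcal H_d$ is the union of the projective transforms of finitely many families $\cG(d,\mu,e)$ with $n=2$. Those with $\mu=1$ lie in $\cG(d,1,d-1)$, whose general member fails the WLP by \cite[Theorem 4.1]{FMM}. Now apply Theorems \ref{unimodal}, \ref{main1} and \ref{main2}(1).
\end{proof}

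So the $h$-vector decides the WLP at both extremes and, by \cite{A}, for all Perazzo $3$-folds. It does not do so in general.

\begin{theorem}\label{pair}
The forms
\begin{align*}
f&=u^6v\,(x_0u^3+x_1u^2v+x_2v^3)^2+u^{15}+v^{15},\\
f'&=u^5\,(x_0u^4+x_1u^3v+x_2v^4)^2+u^{15}+v^{15}
\end{align*}
define irreducible $3$-folds with vanishing hessian that are not cones. Both have $h$-vector
\[
(1,5,15,21,25,28,29,30,30,29,28,25,21,15,5,1).
\]
The algebra $A_f$ has the WLP, and $A_{f'}$ fails it.
\end{theorem}
\begin{proof}
Both forms are of the type $g_2\Delta^2+g_0$. The form $g_0$ is squarefree and prime to $uv$, so $-g_0/g_2$ is not a square in $K(u,v)$. Irreducibility follows from Gauss's lemma.

We first treat the leading forms $F$ and $F'$. Here $\delta=13$ and $k=8$. The pairs $(E,E')$ of Lemma \ref{rank}(1) are
\[
\begin{array}{c|c|c}
&\rho_0&\rho_1\\ \hline
F&(\{0\},\{1,2,3,4,5,7\})&(\{0,1,3\},\{1,2,4\})\\
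F'&(\{0\},\{0,1,2,4,5,8\})&(\{0,1,4\},\{0,1,4\})
\end{array}
\]
and $\rho_2(b,b')=\rho_0(b',b)$. The lemma gives the following dimensions in bidegree $(a,i-a)$.
\[
\begin{array}{cc|cccccccc}
&i&0&1&2&3&4&5&6&7\\ \hline
&a=0&1&2&3&4&5&6&7&8\\
F&a=1&&3&6&9&12&14&14&14\\
&a=2&&&6&8&8&8&8&8\\ \hline
&a=0&1&2&3&4&5&6&7&8\\
F'&a=1&&3&6&9&11&13&13&13\\
&a=2&&&6&8&9&9&9&9
\end{array}
\]
So $F$ and $F'$ have the stated $h$-vector. For $F$ we also find $\rho_0(7,5)=\rho_2(5,7)=8$ and, summing over $w=-3,\dots,4$,
\[
\rho_1(6,6)=1+1+2+3+3+2+1+1=14 .
\]
Hence $\times U:[A_F]_7\to[A_F]_8$ has rank $30$.

Next we add $g_0$. The ranks just computed are those of the pairings on $S_i\times S_j$ given by $U^{15-i-j}\varphi\psi$ applied to the form, where $i\le7$ and $j=15-i$, or $i=j=7$ in the case of $F$. Adding $g_0$ changes only the block $Q_i\times Q_j$. The columns of degree $2$ in $y_0,y_1,y_2$ vanish outside the rows $Q_i$. On those rows they have full rank, since $\rho_0(i,j-2)=i+1$. So column operations undo the change, and the ranks are preserved.

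It follows that $h(f)=h(f')$, and that $U$ is a Lefschetz element of $A_f$. Finally, $\dim[A_{F'}]_{2,5}=9$ shows that $B_8\subset\cD_{f'}$. So $A_{f'}$ fails the WLP by Theorem \ref{criterion}(1).
\end{proof}

\section{On the classification of the $h$-vectors of Perazzo hypersurfaces}\label{classification}

In this section $\mu=1$. We write $f=p_0x_0+\dots+p_nx_n+g$, with $g\in B_d$ and linearly independent $p_i\in B_{d-1}$. We put $s=\lfloor d/2\rfloor$ and $z_+=\max\{z,0\}$.

\begin{theorem}\label{list}
Let $d\ge n+1$. A symmetric vector $(h_0,\dots,h_d)$ is the $h$-vector of such a form if and only if
\[
h_i=1+\sum_{j=0}^{n+1}\min\{i,\lambda_j\}\qquad(0\le i\le s)
\]
for some integers $s\ge\lambda_0\ge\dots\ge\lambda_{n+1}\ge1$ satisfying
\begin{itemize}
\item[(a)] $\lambda_0+\lambda_1+\dots+\lambda_{n+1}=d+1$, or
\item[(b)] $\lambda_0\ge\lambda_1+\dots+\lambda_{n+1}-1$.
\end{itemize}
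\end{theorem}
\begin{proof}
Let $I=\Ann_Q(P)$ and $b_i=\dim[Q/I]_i$. By Lemma \ref{HB}, $I$ has generators $q_0,\dots,q_{n+1}$ of degrees $d+1-\gamma_j$, where $\sum\gamma_j=d+1$, and
\begin{equation}\label{bi}
b_i=i+1-\sum_j(i-d+\gamma_j)_+\qquad(0\le i\le d).
\end{equation}

Split the pairing on $S_i\times S_{d-i}$ according to the degree in the $y_j$. Only the degrees $0$ and $1$ contribute, and the matrix has the shape $\left(\begin{smallmatrix}\Gamma&M\\M'&0\end{smallmatrix}\right)$. The left kernel of $M$ is $I_i$, and the right kernel of $M'$ is $I_{d-i}$. Hence $h_i=b_i+b_{d-i}+c_i$, where $c_i$ is the rank of $(q,q')\mapsto qq'(g)$ on $I_i\times I_{d-i}$. Since $\gamma_j<d/2$ for $j\ge1$, formula \eqref{bi} gives, for $i\le s$,
\begin{equation}\label{hi}
h_i=1+\min\{i,\gamma_0,d-\gamma_0\}+c_i+\sum_{j\ge1}\min\{i,\gamma_j\}.
\end{equation}

Put $m=\deg q_0=\gamma_1+\dots+\gamma_{n+1}$. By Lemma \ref{HB}, every product $q_jq_{j'}$ other than $q_0^2$ has degree greater than $d$. So $c_i$ is the rank of the pairing on $Q_{i-m}\times Q_{d-i-m}$ defined by the binary form $q_0^2(g)$.

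If $\gamma_0<d/2$, then $2m>d$ and $c_i=0$. We obtain (a) with $\lambda=\gamma$.

If $\gamma_0\ge d/2$, then $m\le s+1$. As $g$ varies, $q_0^2(g)$ runs through all of $B_{d-2m}$, which is zero if $m=s+1$. By Sylvester's description of the catalecticant ranks of binary forms (see \cite[Section 1.3]{IK}),
\[
c_i=\min\{(i-m+1)_+,\,r\}\qquad(i\le s)
\]
for some $r$ with $0\le r\le s-m+1$, and every such $r$ occurs. Now
\[
\min\{i,m-1\}+c_i=\min\{i,m-1+r\}.
\]
So \eqref{hi} gives (b), with $\lambda_0=m-1+r$ and $\lambda_j=\gamma_j$ for $j\ge1$.

For the converse, recall that every $\gamma$ occurs. If $\lambda$ satisfies (a) and $\lambda_0<d/2$, take $\gamma=\lambda$. Otherwise $\lambda$ satisfies (b). Then take $m=\lambda_1+\dots+\lambda_{n+1}$, $\gamma=(d+1-m,\lambda_1,\dots,\lambda_{n+1})$ and $r=\lambda_0-m+1$.
\end{proof}

\begin{corollary}\label{cubic}
A Perazzo $3$-fold of degree $d\ge5$ has $h$-vector $(1,5,6,\dots,6,5,1)$ if and only if there is a nonzero $q\in Q_3$ with $q(p_0)=q(p_1)=q(p_2)=0$ and $q^2(g)=0$.
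\end{corollary}
\begin{proof}
The $h$-vector determines $\lambda$, and this one corresponds to $\lambda=(2,1,1,1)$, which does not satisfy (a). In the notation of the last proof, it occurs exactly when $m=3$ and $r=0$.
\end{proof}

\begin{remark}
Corollary \ref{cubic} allows more forms $g$ than the list in Theorem 5.4 of the preprint version of \cite{FMM}. For instance, $x_0u^4+x_1u^3v+x_2u^2v^2+v^5$ has minimum $h$-vector, with $q=V^3$. It is irreducible, unlike the forms of type (i) in that list. Its polar image is a quadric, unlike those of types (ii) and (iii) (see \cite[Section 6]{FMM}).
\end{remark}

\section{Final comments}\label{final}

Two questions remain open for $\mu\ge2$. First, Theorem \ref{main1} was proved without computing the maximum $h$-vector of $\cG(d,\mu,e)$, and we have no formula for it.

Second, Theorem \ref{pair} rules out a characterization of the WLP by the $h$-vector, and the natural substitute is the condition $t(f)\le\lfloor d/2\rfloor+1$. We have shown that it is always necessary, and that it is sufficient for $\mu=1$. For $\mu\ge2$, we have not proved that it is sufficient when
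\[
\lfloor d/2\rfloor+3-\mu\le t(f)\le\lfloor d/2\rfloor+1,
\]
except in the cases covered by Theorems \ref{criterion}(3) and \ref{main2}(2). We know no form in this range that fails the WLP.

\end{document}
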